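\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,latexsym}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\d{\displaystyle}
\def\e{{\varepsilon}}
\def\p{\partial}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title{The limit of the lifespan for the combined effect\\
in one space dimension with arbitrary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the leading term of the lifespan of small solutions of one dimensional
wave equations with two kinds of nonlinear terms, including its constant.
The result covers every non-zero datum of compact support and all the borderline exponents.
It turns out that the known order of the lifespan is correct except for one class of data,
which is described by a pointwise inequality.
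For this class, a secondary wave leads to a longer lifespan with a new exponent.
\end{abstract}

\section{Introduction}

This paper is concerned with the problem
\begin{equation}
\label{IVP}
\left\{
\begin{array}{ll}
u_{tt}-u_{xx}=A|u_t|^p|u|^r+B|u|^q & \mbox{in}\ \R\times(0,T),\\
u(x,0)=\e f(x),\ u_t(x,0)=\e g(x), & x\in\R,
\end{array}
\right.
\end{equation}
where $A,B>0$, $p,q>1$, and either $r=0$ (with $|u|^0=1$) or $r>1$.
The data have compact support, and $T(\e)$ denotes the lifespan of the classical solution.
Put
\[
P:=p+r,\quad n:=\min\{P,q\},\quad
G:=\frac12\int_\R g(x)dx,\quad m:=\frac12\max_{\R}(g+|f'|)\ge0.
\]
We prove that, for {\it every} $(f,g)\not\equiv(0,0)$,
\begin{equation}
\label{limit}
\lim_{\e\to+0}\e^\kappa T(\e)\ \mbox{exists and belongs to}\ (0,\infty),
\end{equation}
where
\begin{equation}
\label{kappa}
\kappa=
\left\{
\begin{array}{ll}
\min\{P-1,\ (q-1)/2\} & \mbox{if $m>0$ and $G\neq0$},\\
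\min\{P-1,\ n(q-1)/(q+1)\} & \mbox{if $G=0$},\\
\min\{p(P-1),\ (q-1)/2\} & \mbox{if $m=0$}.
\end{array}
\right.
\end{equation}
The three classes are disjoint, because $m=0$ means $g\le-|f'|$, which forces $G<0$.
We also identify the limit in all cases.

Let us review earlier results.
The sharp order of $T(\e)$ for $A=0$ is due to Zhou \cite{Zhou92}.
For $B=r=0$, the order $\e^{-(p-1)}$ was obtained by Zhou \cite{Zhou01} from above,
for suitable data, and by Kitamura, Morisawa and Takamura \cite{KMT} from below.
The sum of the two terms can give a shorter lifespan than either of them.
This \lq\lq combined effect'' was found in higher dimensions by Han and Zhou \cite{HZ14};
see also Hidano, Wang and Yokoyama \cite{HWY16}.
The works closest to ours are Morisawa, Sasaki and Takamura \cite{MST} for $r=0$,
and Kido, Sasaki, Takamatsu and Takamura \cite{KSTT} for $r>1$.
They found the first two exponents in (\ref{kappa}), according as $G\neq0$ or $G=0$.
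Their lower bounds hold for all data.
Their upper bounds assume either $G>0$, or $g\equiv0$ with sign conditions on $f$ and $f'$,
and the constants in the two bounds do not match.
Takamatsu \cite{Takamatsu} extended such lower bounds to general smooth nonlinear terms,
improving the theory of Li, Yu and Zhou \cite{LYZ92}.
A survey is given in \cite{Takamura}.

Our result removes all sign conditions and replaces the two bounds by a limit.
Moreover, the third line of (\ref{kappa}) shows that the lower bound of \cite{MST,KSTT}
fails to be sharp in order precisely when $m=0$ and $q>2P-1$.
For instance, for $u_{tt}-u_{xx}=u_t^2+u^6$ with $f\equiv0$ and $g\le0$, we obtain
\[
\lim_{\e\to+0}\e^2T(\e)=32\|g\|_{L^2(\R)}^{-2},
\]
whereas the known lower bound is $c\e^{-1}$.
Informally, the first nonlinear term damps both outgoing waves when $m=0$.
While being damped, each of them emits a positive wave in the opposite direction,
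of height $\e^P$ and width $\e^{-(P-1)}$, and this secondary wave blows up later.

Limit formulas are known for other equations.
The use of a profile equation along the light cone goes back to
John \cite{John87} and H\"ormander \cite{Hormander},
and the comparison with a rescaled limit problem to Lindblad \cite{Lindblad}.
We employ both ideas.
In one dimension, Sugiyama and Yamanoi \cite{SY} recently obtained limit formulas
for quasilinear equations, and Kaabi \cite{Kaabi} obtained one for the nonlinear term
$|u_t+u_x|^{p_1}|u_t|^{p_2}$.
In \cite{Kaabi} a pointwise sign of the data is also decisive.
But the source there stays in one characteristic strip,
and small solutions are global if $g+f'\le0$.
Our differential inequality along an outgoing characteristic is of the kind used in
\cite{Zhou01,MST,Kaabi}.

The plan of the paper is the following.
In Section 2 we introduce the limit problems and split (\ref{limit}) into two theorems.
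The existence part is proved in Section 3, by means of two propositions on the solution
near the light cone which are verified in Sections 4 and 5.
The blow-up part is proved in Section 6.

\section{Preliminaries and main results}

We always assume that
\begin{equation}
\label{data}
\begin{array}{c}
(f,g)\in C_0^2(\R)\times C_0^1(\R),\quad (f,g)\not\equiv(0,0),\\
\mbox{supp}\,f,\ \mbox{supp}\,g\subset[-R,R],\quad R\ge1.
\end{array}
\end{equation}
Set $\lambda:=A/4$, $\mu:=B/4$, $\alpha:=t+x$ and $\beta:=t-x$.
We regard $u$ as a function of $(\alpha,\beta)$ and write $a:=u_\alpha$, $b:=u_\beta$.
Then $u_t=a+b$, and (\ref{IVP}) reads
\begin{equation}
\label{system}
a_\beta=b_\alpha=N:=\lambda|a+b|^p|u|^r+\mu|u|^q.
\end{equation}
At $t=0$ we have $a=\e\phi_+(\alpha)$ and $b=\e\phi_-(\beta)$, where
\[
\phi_\pm(y):=\frac{g(\pm y)\pm f'(\pm y)}2,\qquad
\psi_\pm(y):=\int_{-R}^y\phi_\pm(y')dy'.
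\]
Note that $\psi_\pm(R)=G$ and $m=\max\{\max\phi_+,\max\phi_-\}$.
The reflection $x\mapsto-x$ exchanges $(\alpha,a,\phi_+)$ with $(\beta,b,\phi_-)$.
This is what we mean by symmetry below.

Since $N$ is a $C^1$ function of $(u,a,b)$, the standard theory of semilinear hyperbolic
systems applies; see Chapter 3 of \cite{Bressan}.
There is a unique $C^2$ solution for $0\le t<T(\e)$, it is supported in
$\{\alpha,\beta\ge-R\}$, and $|u|+|u_t|$ is unbounded if $T(\e)<\infty$.
For small $\e$, the usual iteration gives $T(\e)>R$ and
\begin{equation}
\label{corner}
|u-\e\{\psi_+(\alpha)+\psi_-(\beta)-G\}|+|a-\e\phi_+(\alpha)|+|b-\e\phi_-(\beta)|
\le C\e^n
\end{equation}
for $t\le R$. As $N\ge0$, we have, as long as the solution exists,
\begin{equation}
\label{monotone}
a\ge\e\phi_+(\alpha),\quad b\ge\e\phi_-(\beta).
\end{equation}
In particular $a\ge0$ for $\alpha\ge R$, and $b\ge0$ for $\beta\ge R$.
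The support property gives
\begin{equation}
\label{across}
u=\int_{-R}^\beta b(\alpha,\beta')d\beta',\quad
a=\int_{-R}^\beta N(\alpha,\beta')d\beta'
\quad\mbox{for}\ \alpha\ge R,\ \beta\ge-R.
\end{equation}
We shall also use the following elementary fact.
If $\varphi'\ge c>0$ on an interval $J$, then $|\varphi|\ge c|J|/4$ on at least half of $J$,
so that
\begin{equation}
\label{slope}
\int_J|\varphi|^r\ge\frac{|J|}2\left(\frac{c|J|}4\right)^r.
\end{equation}

\vskip10pt\noindent
{\bf The profile equation.}
Let $I$ be $[-R,R]$ or $[0,\infty)$, and let $X(I)$ be the Banach space
of bounded, continuous and integrable functions on $I$.
For $\phi\in X(I)$, consider
\begin{equation}
\label{profile}
w_s=\lambda|w|^p|W|^r,\quad W(s,y):=\int_{\min I}^yw(s,y')dy',\quad w(0,y)=\phi(y).
\end{equation}
This is an ordinary differential equation in $X(I)$ whose right-hand side is
Lipschitz continuous on bounded sets.
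Let $[0,\sigma(\phi))$ be its maximal interval of existence.

\begin{lem}
\label{lem:profile}
{\rm(i)} $w$ and $W$ are non-decreasing in $s$, and $w$ has the sign of $\phi$.
For $s_0<\sigma(\phi)$, we have $|w|\le C|\phi|$ on $[0,s_0]\times I$.
If $\sigma(\phi)<\infty$, then $|w|^{p-1}|W|^r$ is unbounded.

\noindent
{\rm(ii)} $\sigma(\phi)<\infty$ if and only if $\phi$ is positive somewhere.

\noindent
{\rm(iii)} Let $I=[-R,R]$, $\phi\le0$, $\phi\not\equiv0$ and $h(s):=W(s,R)$.
Then $h'$ is non-negative and non-increasing, $h'(0)>0$,
and $h(s),h'(s)\to0$ as $s\to\infty$.
In particular, $h'\in X([0,\infty))$.
\end{lem}

\noindent{\bf Proof.}
Assertion (i) follows from $w_s\ge0$ and
\begin{equation}
\label{exp}
w(s,y)=\phi(y)\exp\left(\lambda\,\mbox{sgn}\,\phi(y)\int_0^s|w|^{p-1}|W|^rds'\right).
\end{equation}
If $\phi\le0$, then $\phi\le w\le0$, and the solution is global.
Suppose that $\phi\ge c>0$ on an interval $J$ with right end $y_0$, and that $\sigma(\phi)=\infty$.
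By (\ref{slope}), $W_s(s,y_0)\ge\lambda c^p\int_J|W|^rdy$ has a positive lower bound.
Hence $W(s,y_0)\ge1$ for large $s$, and then $w_s\ge\lambda w^p$ at $y_0$.
This is impossible, and (ii) follows.

In (iii), $|w|$ and $|W|$ are non-increasing in $s$, and hence so is
$h'=\lambda\int_I|w|^p|W|^rdy$. Clearly $h'(0)>0$.
Since $h\le0$, $h'$ is integrable and therefore tends to zero.
Finally, H\"older's inequality gives
\[
|h|^{1+r/p}=\left(1+\frac rp\right)\int_I|W|^{r/p}|w|dy\le C(h')^{1/p}\to0.
\]
\hfill$\Box$

\vskip10pt
Let $(w_\pm,W_\pm)$ solve (\ref{profile}) on $[-R,R]$ with $\phi=\phi_\pm$, and put
\[
h_\pm(s):=W_\pm(s,R),\qquad\sigma_1:=\min\{\sigma(\phi_+),\sigma(\phi_-)\}.
\]
Then $h_\pm(0)=G$, and $\sigma_1<\infty$ if and only if $m>0$.
When $m=0$, we solve (\ref{profile}) once more, now on $[0,\infty)$ with $\phi=h_\pm'$.
We call the solution $(z_\pm,Z_\pm)$ and put
\[
k_\pm(s):=Z_\pm(s,\infty),\qquad\sigma_2:=\min\{\sigma(h_+'),\sigma(h_-')\}<\infty.
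\]
We also need the exponent $q_*:=2p(P-1)+1$ and the constants
\[
c_\pm:={\bf 1}_{\{P\le q\}}\,\lambda\int_{-R}^R|\phi_\pm|^p|\psi_\pm|^rdy
+{\bf 1}_{\{q\le P\}}\,\mu\int_{-R}^R|\psi_\pm|^qdy,
\]
which satisfy $c_++c_->0$.

\vskip10pt\noindent
{\bf The Goursat problem.}
Consider
\begin{equation}
\label{Goursat}
V(\xi,\eta)=H(\xi,\eta)+\mu_0\int_0^\xi\!\!\int_0^\eta|V|^qd\eta'd\xi',
\qquad\xi,\eta\ge0,\ \xi+\eta<\ell_0,
\end{equation}
where $H,\mu_0,\ell_0$ are given by the following table.
The seven cases exhaust all possibilities, and $\kappa$ agrees with (\ref{kappa}).

{\small
\[
\begin{array}{c|l|c|c|c|c}
 & \mbox{condition} & \kappa & H(\xi,\eta) & \mu_0 & \ell_0\\ \hline
\mbox{I} & q<2P-1,\ G\neq0 & (q-1)/2 & G & \mu & \infty\\
\mbox{II} & q<2P-1,\ G=0 & n(q-1)/(q+1) & c_-\xi+c_+\eta & \mu & \infty\\
\mbox{III} & q=2P-1 & P-1 & h_-(\xi)+h_+(\eta)-G & \mu & \sigma_1\\
\mbox{IV} & q>2P-1,\ m>0 & P-1 & h_-(\xi)+h_+(\eta)-G & 0 & \sigma_1\\
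\mbox{V} & 2P-1<q<q_*,\ m=0 & (q-1)/2 & |G| & \mu & \infty\\
\mbox{VI} & q=q_*,\ m=0 & p(P-1) & k_+(\xi)+k_-(\eta)+G & \mu & \sigma_2\\
\mbox{VII} & q>q_*,\ m=0 & p(P-1) & k_+(\xi)+k_-(\eta)+G & 0 & \sigma_2
\end{array}
\]
}

\noindent
Let $\ell_*$ be the supremum of those $\ell<\ell_0$ for which (\ref{Goursat})
has a continuous solution on
\[
\Delta_\ell:=\{(\xi,\eta):\xi,\eta\ge0,\ \xi+\eta\le\ell\}.
\]
A contraction argument on thin strips $\ell\le\xi+\eta\le\ell+d$ shows that
$\ell_*>0$, that $V$ is unique, and that $V$ is unbounded if $\ell_*<\ell_0$.
In IV and VII, we simply have $V=H$ and $\ell_*=\ell_0$.

Our main result,
\begin{equation}
\label{main}
\lim_{\e\to+0}\e^\kappa T(\e)=\frac{\ell_*}2\in(0,\infty),
\end{equation}
consists of the following two theorems.

\begin{thm}
\label{thm:lower}
Assume (\ref{data}) and let $0<\ell<\ell_*$.
Then there is $\e_1>0$ such that, for $0<\e\le\e_1$,
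(\ref{IVP}) has a classical solution on $\R\times[0,T]$ with $T=(\ell/2)\e^{-\kappa}$.
\end{thm}

\begin{thm}
\label{thm:upper}
Assume (\ref{data}). Then $\ell_*<\infty$.
For each $\ell>\ell_*$, there is $\e_2>0$ such that, for $0<\e\le\e_2$,
(\ref{IVP}) has no classical solution on $\R\times[0,T]$ with $T=(\ell/2)\e^{-\kappa}$.
\end{thm}

\begin{rem}
\label{rem:explicit}
\rm
For $r=0$, (\ref{profile}) can be solved explicitly, and
$\sigma(\phi)=\{(p-1)\lambda(\max\phi)^{p-1}\}^{-1}$ if $\max\phi>0$.
Thus the limit in (\ref{main}) equals
\[
\frac2{(p-1)A}\,m^{-(p-1)}\quad\mbox{in IV},
\]
\[
\frac2{(p-1)A}\left(\frac A4\max_\pm\left\|\frac{g\pm f'}2\right\|_{L^p(\R)}^p\right)^{-(p-1)}
\quad\mbox{in VII}.
\]
The proofs in IV and VII do not use $B>0$.
So, for both choices of $r$, they also settle the case $B=0$, by taking any $q>q_*$.
\end{rem}

\begin{rem}
\rm
Let $\Theta_\pm(\rho)$ be the regular solution of $(\rho\Theta')'=|\Theta|^q$ with
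$\Theta(0)=\pm1$, and let $\rho_\pm$ be its blow-up point.
In I and V, we have $V=|G|\Theta_\pm(\mu|G|^{q-1}\xi\eta)$ with the sign of $H$,
and the limit equals
\[
2(\rho_\pm/B)^{1/2}|G|^{-(q-1)/2}.
\]
Here $\rho_+<\rho_-$.
Indeed, $|\Theta_-|<\Theta_+$ and $0<\Theta_-'<\Theta_+'$ hold at a small $\rho>0$.
They remain true there if $\Theta_+$ is replaced by the solution
$\theta\Theta_+(\theta^{q-1}\rho)$ with $\theta<1$ close to $1$,
and then they persist for larger $\rho$. Hence $\rho_-\ge\theta^{-(q-1)}\rho_+$.

In V we have $G<0$, and yet the constant is the one with $\rho_+$.
Thus the first nonlinear term reverses the sign of $u$ inside the cone
and shortens the lifespan by a fixed factor,
although by itself it would give a lifespan of larger order.
This is another kind of combined effect.
\end{rem}

\section{Proof of Theorem \ref{thm:lower}}

From now on, $C$ denotes positive constants independent of $\e$,
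and $o(1)$ refers to $\e\to+0$, uniformly on the set under consideration.
Put $L:=\e^{-\kappa}$. One reads from the table that
\begin{equation}
\label{scales}
\e^{q-1}L\to0,\qquad
\left\{
\begin{array}{ll}
\kappa<P-1 & \mbox{in I, II},\\
\kappa=P-1 & \mbox{in III, IV},\\
P-1<\kappa\le\min\{p(P-1),(q-1)/2\} & \mbox{in V--VII},
\end{array}
\right.
\end{equation}
and that $n=P<q$ in III--VII.
The next two propositions describe the solution in the strip
\[
\Sigma(\ell):=\{R\le\alpha\le R+\ell L,\ |\beta|\le R,\ t<T(\e)\},
\]
where we use the slow variable $s:=\e^{P-1}(\alpha-R)$.

\begin{prop}
\label{prop:first}
Let $\ell>0$ and $0<s_0<\sigma(\phi_-)$. On $\Sigma(\ell)\cap\{s\le s_0\}$, we have
\[
b=\e\{w_-(s,\beta)+o(1)\},\quad u=\e\{W_-(s,\beta)+o(1)\},\quad0\le a\le C\e^n,
\]
\begin{equation}
\label{flux}
a(\alpha,R)=\e^P\{h_-'(s)+o(1)\}+\e^q\left\{\mu\int_{-R}^R|W_-(s,y)|^qdy+o(1)\right\}.
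\end{equation}
\end{prop}

\begin{prop}
\label{prop:second}
In V--VII, let $0<\ell<\ell_0$.
Then $|u|+|a|+|b|\le C\e$ on $\Sigma(\ell)$ for small $\e$.
Moreover, $\zeta_-(s):=\e^{-P}a(\alpha,R)$ satisfies
\[
\|\zeta_--h_-'\|_{L^\infty}+\|\zeta_--h_-'\|_{L^1}=o(1),
\]
where the norms are taken over those $s$ for which $(\alpha,R)\in\Sigma(\ell)$.
\end{prop}

They are proved in Sections 4 and 5.
By symmetry they also hold in the strip $|\alpha|\le R$, with $w_+,W_+,h_+$
and $\zeta_+$.

Fix $\ell<\ell'<\ell_*$.
It suffices to bound $u$ and $u_t$ for $t\le R+\ell L/2$, $t<T(\e)$.
For small $\e$, the part of the support with $\beta\le R$ is covered by
$\{t\le R\}$ and $\Sigma(\ell')$.
The bound there follows from (\ref{corner}) and the two propositions,
because $s=o(1)$ in I, II and $s\le\ell'<\sigma_1$ in III, IV.
The part with $\alpha\le R$ is symmetric.
We are left with the interior domain $\{\alpha,\beta\ge R\}$.

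\vskip10pt\noindent
{\bf Rescaling in the interior.}
Let $U:=\e^nL=\e^{2n/(q+1)}$ in II, and $U:=\e$ in the other cases.
Then $U\le\e$ always. Define
\[
v(\xi,\eta):=U^{-1}u(R+L\xi,R+L\eta),
\]
so that $t=R+L(\xi+\eta)/2$. By (\ref{system}) and (\ref{monotone}),
\begin{equation}
\label{v}
v_{\xi\eta}=\lambda\delta^{p-1}(v_\xi+v_\eta)^p|v|^r+\mu_\e|v|^q,
\qquad v_\xi,v_\eta\ge0,
\end{equation}
where
\[
\delta^{p-1}:=U^{P-1}L^{2-p},\qquad\mu_\e:=\mu U^{q-1}L^2.
\]
We have $\mu_\e\to0$ in IV and VII, and $\mu_\e=\mu$ otherwise. Thus $\mu_\e\to\mu_0$.
Also $\delta\to0$, because $1\le L\le\e^{-p(P-1)}$ and $p(2-p)<1$.

Put $a_0(\xi):=v_\xi(\xi,0)=LU^{-1}a(R+L\xi,R)$ and $b_0(\eta):=v_\eta(0,\eta)$.
By (\ref{corner}), $v(0,0)=G+o(1)$; in II this holds since $G=0$ and $\e^n/U=1/L$.
In I--IV, (\ref{flux}) shows that
\begin{equation}
\label{boundary1}
a_0=H_\xi+o(1),\qquad b_0=H_\eta+o(1).
\end{equation}
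Here we used $\e^{n-1}L\to0$ in I.
In V--VII, we put $\omega:=\e^{-(P-1)}L^{-1}$, which tends to zero.
Proposition \ref{prop:second} gives
\begin{equation}
\label{boundary2}
\begin{array}{ll}
a_0(\xi)=\omega^{-1}\zeta_-(\xi/\omega), & v(\xi,0)=h_-(\xi/\omega)+o(1),\\
b_0(\eta)=\omega^{-1}\zeta_+(\eta/\omega), & v(0,\eta)=h_+(\eta/\omega)+o(1).
\end{array}
\end{equation}
Since $(\delta/\omega)^{p-1}=\e^{p(P-1)}L$, we have $\delta/\omega\to0$ in V,
and $\delta=\omega$ in VI, VII.
Consequently, $a_0$ and $b_0$ are bounded in $L^1$ in all cases,
while $\delta a_0$ and $\delta b_0$ are $o(1)$ in I--V and are bounded in VI, VII.

Define on $\Delta_\ell$
\[
H^\e(\xi,\eta):=
\left\{
\begin{array}{ll}
H(\xi,\eta) & \mbox{in I--IV},\\
h_-(\xi/\omega)+h_+(\eta/\omega)-G & \mbox{in V},\\
Z_-(\eta,\xi/\delta)+Z_+(\xi,\eta/\delta)+G & \mbox{in VI, VII}.
\end{array}
\right.
\]
These functions are uniformly bounded, and $H^\e\to H$ at each point with $\xi,\eta>0$.
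Hence $H^\e\to H$ in $L^1(\Delta_\ell)$. Let
\[
K:=1+\sup_{\Delta_\ell}|V|+\sup_\e\sup_{\Delta_\ell}|H^\e-H|+K',
\]
where $K'$ is the supremum of $z_++z_-$ on $[0,\ell]\times[0,\infty)$ in VI, VII,
and $K':=0$ otherwise. Suppose that
\begin{equation}
\label{boot}
|v|,\ \delta v_\xi,\ \delta v_\eta\le K\quad\mbox{on}\ \Delta_{\ell_1}
\end{equation}
for some $\ell_1\le\ell$ with $R+\ell_1L/2<T(\e)$.
This is true for $\ell_1=0$ if $\e$ is small.
We shall improve $K$ in (\ref{boot}) to $K-1+o(1)$.
Below, $C$ and $o(1)$ may depend on $K$, but not on $\ell_1$,
and $\iint$ is the integral over $[0,\xi]\times[0,\eta]$.

By (\ref{v}) and (\ref{boot}), $\p_\eta v_\xi\le C(v_\xi+v_\eta+1)$
and $\int_0^\eta v_\eta d\eta'\le2K$.
Gronwall's inequality and symmetry yield
\begin{equation}
\label{linear}
v_\xi\le C\{a_0(\xi)+1\},\qquad v_\eta\le C\{b_0(\eta)+1\}.
\end{equation}
Integrating (\ref{v}), we get
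\[
v=v(\xi,0)+v(0,\eta)-v(0,0)+E+\mu_\e\iint|v|^q,
\]
\[
E:=\lambda\delta^{p-1}\iint(v_\xi+v_\eta)^p|v|^r.
\]
We claim that
\begin{equation}
\label{claim}
\delta v_\xi,\ \delta v_\eta\le K'+o(1),\qquad v=H^\e+\mu_0\iint|v|^q+o(1).
\end{equation}

\vskip10pt\noindent
{\bf The claim in I--V.}
By (\ref{linear}), $\delta v_\xi$ and $\delta v_\eta$ are $o(1)$.
Hence $E\le o(1)\iint(v_\xi+v_\eta)=o(1)$,
and (\ref{claim}) follows from (\ref{boundary1}) and (\ref{boundary2}).

\vskip10pt\noindent
{\bf The claim in VI and VII.}
Put $\zeta(\eta,y):=\delta v_\xi(\delta y,\eta)$. Then $\zeta(0,y)=\zeta_-(y)$ and
\[
\zeta_\eta=\lambda(\zeta+\delta v_\eta)^p|v|^r+O(\delta),\qquad
v(\delta y,\eta)=v(0,\eta)+\int_0^y\zeta(\eta,y')dy'.
\]
Fix $y_0>0$, and let $e(\eta)$ be the supremum of $|\zeta-z_-|(\eta,y)$ over
$y\le y_0$ with $(\delta y,\eta)\in\Delta_{\ell_1}$. For such $y$,
\begin{equation}
\label{layer_v}
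|v(\delta y,\eta)-Z_-(\eta,y)|\le|v(0,\eta)|+y_0e(\eta).
\end{equation}
Subtracting the equation of $z_-$ and using (\ref{linear}), we find
\[
e(\eta)\le o(1)+C\int_0^\eta\left\{(1+y_0)e+\delta(b_0+1)+|v(0,\eta')|\right\}d\eta'.
\]
The integrals of the last two terms are $o(1)$, by (\ref{boundary2}) and $h_+(\infty)=0$.
Therefore $e=o(1)$.
For $y\ge y_0$, (\ref{linear}) and Lemma \ref{lem:profile} give
\begin{equation}
\label{tail}
0\le\zeta\le C\{\zeta_-(y)+\delta\},\qquad0\le z_-\le Ch_-'(y),
\end{equation}
with $C$ independent of $y_0$.
Both are thus at most $Ch_-'(y_0)+o(1)$. As $y_0$ is arbitrary,
\begin{equation}
\label{layer}
\delta v_\xi(\delta y,\eta)=z_-(\eta,y)+o(1)
\quad\mbox{for}\ (\delta y,\eta)\in\Delta_{\ell_1}.
\end{equation}
With its symmetric counterpart, this proves the first part of (\ref{claim}).

To evaluate $E$, we use
\[
0\le(v_\xi+v_\eta)^p-v_\xi^p-v_\eta^p\le C(v_\xi^{p-1}v_\eta+v_\xi v_\eta^{p-1}).
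\]
The mixed terms are negligible. Indeed, by (\ref{linear}),
\[
\delta^{p-1}\iint v_\xi^{p-1}v_\eta
\le C\int_0^\xi(\delta a_0+\delta)^{p-1}d\xi'\int_0^\eta(b_0+1)d\eta'=o(1),
\]
since $\delta a_0+\delta$ is bounded and tends to zero in $L^1$.
The other one is symmetric. Next,
\[
\lambda\delta^{p-1}\iint v_\xi^p|v|^r
=\lambda\int_0^\eta\!\!\int_0^{\xi/\delta}\zeta^p\,|v(\delta y,\eta')|^rdy\,d\eta'.
\]
On $y\le y_0$, we can replace the integrand by $z_-^pZ_-^r$ with an error $o(1)$ in the integral,
by (\ref{layer_v}) and (\ref{layer}).
On $y\ge y_0$, (\ref{tail}) and Proposition \ref{prop:second} bound the integrals of
both integrands by
\[
C\int_{y_0}^\infty h_-'dy+C\delta^{p-1}+o(1)=C|h_-(y_0)|+o(1).
\]
Since $y_0$ is arbitrary and $\lambda z_-^pZ_-^r=\p_sz_-$, we obtain
\[
\lambda\delta^{p-1}\iint v_\xi^p|v|^r=Z_-(\eta,\xi/\delta)-Z_-(0,\xi/\delta)+o(1).
\]
On the other hand, $v(\xi,0)-v(0,0)=Z_-(0,\xi/\delta)+o(1)$ by (\ref{boundary2}).
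Adding the symmetric terms and $v(0,0)=G+o(1)$, we arrive at the second part of (\ref{claim}).

\vskip10pt\noindent
{\bf Completion of the proof.}
From (\ref{Goursat}) and (\ref{claim}),
\[
|v-V|\le|H^\e-H|+o(1)+CQ,\qquad Q(\xi,\eta):=\iint|v-V|.
\]
One more integration gives $Q\le o(1)+C\iint Q$.
Gronwall's inequality for $\sup_\xi Q(\xi,\eta)$ shows that $Q=o(1)$. Hence
\begin{equation}
\label{convergence}
|v-V|\le|H^\e-H|+o(1).
\end{equation}
By this and (\ref{claim}), (\ref{boot}) holds with $K-1/2$ for all small $\e$,
uniformly in $\ell_1$.
By continuity, (\ref{boot}) holds for every $\ell_1\le\ell$ with $R+\ell_1L/2<T(\e)$.
So $u$ and $u_t$ are bounded for $t\le R+\ell L/2$, $t<T(\e)$,
which implies $T(\e)>R+\ell L/2$.
\hfill$\Box$

\vskip10pt
Since $\ell<\ell_*$ was arbitrary, (\ref{convergence}), (\ref{layer}) and (\ref{layer_v})
also give the following pointwise limits, to be used in Section 6.
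In all cases,
\begin{equation}
\label{limit_v}
v(\xi,\eta)\to V(\xi,\eta)\quad\mbox{for}\ \xi,\eta>0,\ \xi+\eta<\ell_*.
\end{equation}
In VI and VII, for $y\ge0$ and $0<\eta<\ell_*$,
\begin{equation}
\label{limit_z}
\delta v_\xi(\delta y,\eta)\to z_-(\eta,y),\qquad v(\delta y,\eta)\to Z_-(\eta,y).
\end{equation}

\section{Proof of Proposition \ref{prop:first}}

Let $K:=1+\sup_{[0,s_0]\times[-R,R]}|w_-|$, and suppose that $|b|\le K\e$ on
\[
\Sigma(\ell)\cap\{s\le s_0,\ t\le T\}
\]
for some $T<T(\e)$. This is trivial for $T=0$.
All the integrals below stay in this set.
By (\ref{across}), $|u|\le2RK\e$.
On a segment $\alpha=\mbox{const.}$, we have $0\le N\le C\e^n$ as long as $a\le\e$,
and $a$ vanishes at $\beta=-R$.
Therefore, for small $\e$,
\begin{equation}
\label{a_small}
0\le a\le C\e^n.
\end{equation}
Now (\ref{system}) and (\ref{corner}) give
\[
\p_s\left(\frac b\e\right)
=\lambda\left|\frac b\e\right|^p\left|\frac u\e\right|^r+O(\e^{n-1})+O(\e^{q-P}),
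\qquad\left.\frac b\e\right|_{s=0}=\phi_-+O(\e^{n-1}).
\]
Let $e(s)$ be the supremum in $\beta$ of $|b/\e-w_-|$ in our set.
Then $|u/\e-W_-|\le2Re(s)$ by (\ref{across}).
Since $s\le s_0$ and $\e^{q-P}s\le\ell\e^{q-1}L$, we obtain
\[
e(s)\le C\e^{n-1}+C\e^{q-1}L+C\int_0^se(s')ds'.
\]
By (\ref{scales}) and Gronwall's inequality, $e=o(1)$ uniformly in $T$.
This improves the assumed bound, which hence holds for all $T<T(\e)$ by continuity.
The estimates of $b,u,a$ are proved.
Inserting them into the second formula in (\ref{across}), we get (\ref{flux}).
\hfill$\Box$

\section{Proof of Proposition \ref{prop:second}}

Here $\phi_\pm\le0$ and $n=P<(q+1)/2$.
The main point is the one-sided bound
\begin{equation}
\label{oneside}
b\le K\e^P\quad\mbox{on}\ \Sigma(\ell)\cap\{t\le T\}
\end{equation}
for all $T<T(\e)$, with a constant $K$ chosen below.
As before, we assume (\ref{oneside}) for some $T$ and improve it.

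By (\ref{monotone}), (\ref{across}) and the argument for (\ref{a_small}),
\begin{equation}
\label{rough}
|b|+|u|\le C\e,\quad u\le2RK\e^P,\quad0\le a\le C\e^P,\quad
\int_R^\alpha a\,d\alpha'\le C\e.
\end{equation}
The last bound follows from $a=u_\alpha$.
Both $b$ and $u$ are non-decreasing in $\alpha$, and are at most $C\e^P$.
For any fixed $s_0>0$, Proposition \ref{prop:first} at $s=s_0$ therefore shows that
\begin{equation}
\label{late}
|b|\le\e\{|w_-(s_0,\beta)|+o(1)\},\quad|u|\le\e\{|W_-(s_0,\beta)|+o(1)\}
\quad\mbox{for}\ s\ge s_0.
\end{equation}
Note that $|W_-(s_0,\beta)|\le|h_-(s_0)|$.

Fix $\beta$ and $\theta\in(0,1]$, and put $Y(\alpha):=\e^{-P}\max\{b(\alpha,\beta),0\}$.
Where $b>0$, we have
\[
b_\alpha\le(1+\theta)\lambda b^p|u|^r+C_\theta a^p|u|^r+\mu|u|^q.
\]
By (\ref{rough}) and (\ref{scales}),
\[
\e^{-P}\int_R^\alpha(a^p|u|^r+|u|^q)d\alpha'
\le C\e^{(p-1)(P-1)}+C\e^{(q+1)/2-P}=o(1).
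\]
It follows that
\begin{equation}
\label{Y}
Y(\alpha)\le Y(R)+o(1)
+(1+\theta)\lambda\e^{p(P-1)}\int_R^\alpha Y^p\left|\frac u\e\right|^rd\alpha'.
\end{equation}
Moreover, (\ref{corner}) and $\phi_-\le0$ give $Y(R)\le C_0$, with $C_0$ independent of $K$.

In V, the last term in (\ref{Y}) is $o(1)$, since $\e^{p(P-1)}L\to0$.
In VI and VII with $r>0$, we split the integral at $s=s_0$ and use (\ref{late}).
The last term is then at most $C|h_-(s_0)|^r+o(1)$.
As $s_0$ is arbitrary, it is again $o(1)$.
In these cases, (\ref{oneside}) is improved if we take $K=C_0+1$.

In VI and VII with $r=0$, we need a sharp bound for $Y(R)$.
By (\ref{corner}), we have for $t\le R$
\[
N\le(1+\theta)\lambda\e^p|\phi_+(\alpha)|^p+C_\theta\e^p|\phi_-(\beta)|^p+o(\e^p).
\]
Integrating in $\alpha$, and recalling $h_+'(0)=\lambda\|\phi_+\|_{L^p}^p$, we get
\[
b(R,\beta)\le\left\{\e\phi_-(\beta)+2RC_\theta\e^p|\phi_-(\beta)|^p\right\}
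+\e^p\{(1+\theta)h_+'(0)+o(1)\}.
\]
The first bracket is non-positive for small $\e$.
Hence $Y(R)\le(1+\theta)h_+'(0)+o(1)$. Because
\[
\ell<\sigma_2\le\sigma(h_+')=\{(p-1)\lambda h_+'(0)^{p-1}\}^{-1},
\]
we can choose $\theta$ so small that the solution of
\[
\overline Y'=(1+\theta)\lambda\overline Y^p,\qquad\overline Y(0)=(1+2\theta)h_+'(0)
\]
exists on $[0,\ell]$.
As $L=\e^{-p(P-1)}$, (\ref{Y}) implies $Y\le\overline Y(\ell)$ for small $\e$.
So (\ref{oneside}) is improved if we take $K=\overline Y(\ell)+1$.

By continuity, (\ref{oneside}), (\ref{rough}) and (\ref{late}) hold on all of $\Sigma(\ell)$.
It remains to study $\zeta_-$.
For $s\le s_0$, (\ref{flux}) gives $\zeta_-=h_-'+o(1)$.
For $s\ge s_0$, (\ref{across}), (\ref{rough}) and (\ref{late}) give
\[
0\le\zeta_-(s)\le h_-'(s_0)+o(1),\qquad
\int_{s_0}^s\zeta_-ds'=\left[\frac{u(\cdot,R)}\e\right]_{s_0}^s\le|h_-(s_0)|+o(1).
\]
The function $h_-'$ obeys the same two bounds.
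Since $h_-(s_0)$ and $h_-'(s_0)$ tend to zero as $s_0\to\infty$, the proposition follows.
\hfill$\Box$

\section{Proof of Theorem \ref{thm:upper}}

We start with two blow-up criteria.
Let $\Phi$ stand for $V$ or $v$, in a case with $\mu_0=\mu$.
Then $\Phi$ is non-decreasing in each variable.
This follows from (\ref{v}) for $v$, and for $V$ from the fact that
$H$ is a sum of non-decreasing functions of one variable.
Integration of the equation over a square of side $d$ then shows that
\[
\Phi(\xi+d,\eta+d)\ge\Phi(\xi,\eta)+\mu d^2\Phi(\xi,\eta)^q
\quad\mbox{if}\ \Phi(\xi,\eta)>0.
\]
If $\Phi(\xi,\eta)\ge M>0$, we take successively
$d=\{\mu(2^jM)^{q-1}\}^{-1/2}$ for $j=0,1,2,\ldots$.
The lower bound doubles at each step, and the steps are summable. Hence
\begin{equation}
\label{doubling}
\mbox{$\Phi$ cannot exist on $\Delta_\ell$ with}\ \ell=\xi+\eta+CM^{-(q-1)/2},
\end{equation}
where $C$ depends only on $q$ and $\mu$.

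Next, suppose that $\alpha_0\ge R$ and $b(\alpha_0,\beta)>0$.
By (\ref{monotone}), $b_\alpha\ge\lambda b^p|u|^r$ for $\alpha\ge\alpha_0$.
So, as long as the solution exists,
\begin{equation}
\label{ray}
(p-1)\lambda\,b(\alpha_0,\beta)^{p-1}\int_{\alpha_0}^\alpha|u(\alpha',\beta)|^rd\alpha'<1.
\end{equation}
The symmetric statement holds for $a$.

\vskip10pt\noindent
{\bf Finiteness of $\ell_*$.}
We may assume $\ell_0=\infty$.
Then we are in I, II, V, or III with $m=0$, and $\mu_0=\mu$.
Suppose that $V$ is global. By (\ref{doubling}), $H\le V\le0$ everywhere.
This is false in II, in V, and in I with $G>0$.
It is also false in III with $m=0$, where $H(\xi,\xi)\to|G|$.
In I with $G<0$, it gives $V\le G+\mu|G|^q\xi\eta\le G/2$ on a set $\{\xi\eta\le c\}$
with $c>0$.
This set has infinite area, so that $V(\xi,\xi)\to\infty$ by (\ref{Goursat}),
a contradiction.

\vskip10pt
It remains to prove $\limsup T(\e)/L\le\ell_*/2$.
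In each of the following three cases, $M>1$ is an arbitrary number,
and $C$ does not depend on it.

\vskip10pt\noindent
{\bf The case $\ell_*<\ell_0$.}
Then $\mu_0=\mu$, and $V$ is unbounded from above.
Choose $\xi,\eta>0$ with $\xi+\eta<\ell_*$ and $V(\xi,\eta)>M$.
By (\ref{limit_v}), $v(\xi,\eta)>M$ for small $\e$, and (\ref{doubling}) yields
\[
T(\e)\le R+\frac L2\left(\ell_*+CM^{-(q-1)/2}\right).
\]

\vskip10pt\noindent
{\bf The case $\ell_*=\sigma_2$ in VI and VII.}
By symmetry, we may assume $\sigma_2=\sigma(h_-')$.
Lemma \ref{lem:profile} provides $0<\eta<\sigma_2$ and $y\ge0$ with
$z_-^{p-1}Z_-^r>M$ at $(\eta,y)$.
By (\ref{limit_z}), for small $\e$, we have at $(\alpha,\beta)=(R+L\delta y,R+L\eta)$
\[
a^{p-1}|u|^r=L^{-1}(\delta v_\xi)^{p-1}|v|^r>M/L,
\]
and $u>0$ there if $r>0$.
As $u$ is non-decreasing in $\beta$, the symmetric form of (\ref{ray}) shows that
$\beta$ cannot increase by $L/\{(p-1)\lambda M\}$ from this point. Thus
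\[
T(\e)\le R+\frac L2\left(\sigma_2+CM^{-1}\right).
\]

\vskip10pt\noindent
{\bf The case $\ell_*=\sigma_1<\infty$ in III and IV.}
We may assume $\sigma_1=\sigma(\phi_-)$. Recall that $L=\e^{-(P-1)}$.
Some care is needed when $r>0$, because $u$ may vanish where $b$ is large.

Given $\theta\in(0,1)$, take $y_1$ slightly larger than $\inf\{y:\phi_-(y)>0\}$,
so that $\phi_-\le\theta$ on $[-R,y_1]$.
As long as $w_-\le1$ on $[-R,y_1]$, both $|w_-|$ and $|W_-|$ are bounded there
independently of $\theta$, and (\ref{exp}) gives $w_-\le\theta e^{C\sigma_1}$.
Fixing a small $\theta$, we conclude that
\begin{equation}
\label{left}
w_-\le1\quad\mbox{on}\ [0,\sigma_1)\times[-R,y_1].
\end{equation}
There is an interval $J\subset[-R,y_1]$ on which $\phi_-\ge c>0$.
By (\ref{monotone}), $u_\beta=b\ge c\e$ and $a\ge0$ for $\alpha\ge R$, $\beta\in J$.
Hence (\ref{across}) and (\ref{slope}) imply
\begin{equation}
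\label{transversal}
u_\alpha=a\ge\lambda(c\e)^p\int_J|u|^rd\beta'\ge c_1\e^P
\quad\mbox{for}\ \alpha\ge R,\ \beta\ge y_1,
\end{equation}
with $c_1>0$ independent of $\e$ and $M$.

By Lemma \ref{lem:profile}, $w_-$ is unbounded from above.
Choose $0<s_0<\sigma_1$ and $y_0$ with $w_-(s_0,y_0)>M$.
Then $y_0>y_1$ by (\ref{left}).
Suppose that $T(\e)>R+L(\sigma_1+d)/2$ with some $d>0$, and put $\alpha_0:=R+Ls_0$.
For small $\e$, independently of $d$, Proposition \ref{prop:first} gives
$b(\alpha_0,y_0)>M\e$. By (\ref{transversal}) and (\ref{slope}),
\[
\int_{\alpha_0}^{\alpha_0+dL}|u(\alpha,y_0)|^rd\alpha
\ge\frac{dL}2\left(\frac{c_1d\e}4\right)^r.
\]
Now (\ref{ray}) and $\e^{P-1}L=1$ yield $M^{p-1}d^{r+1}\le C$. Therefore
\[
T(\e)\le R+\frac L2\left(\sigma_1+CM^{-(p-1)/(r+1)}\right).
\]

\vskip10pt
In each case, we divide by $L$, let $\e\to+0$, and then let $M\to\infty$.
This proves Theorem \ref{thm:upper}, and with it (\ref{main}).
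\hfill$\Box$

\end{document}
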